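\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\xmax}{x_{\max}}

\title{Random subcube intersection graphs: independence, colouring and packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose $n$ random subcubes of the hypercube $Q_d$ and join two of them when they meet. Falgas-Ravry and Markstr\"om found the thresholds for cliques and covering in these graphs, and left open the problem of their independence and chromatic numbers. We determine both. In the uniform model we do so for all values of the parameters, up to factors polynomial in $d$. In the binomial model we find the exponents, and show that a new phase appears when $p$ exceeds $1/(1+2^{-1-\sqrt2})$.

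The main tool is a sharp lower bound on the number of intersecting pairs in an arbitrary family of subcubes of equal dimension. It also gives the threshold at which disjoint random subcubes fill almost all of $Q_d$, and the leading term of the logarithm of the number of partitions of $Q_d$ into $k$-dimensional subcubes.
\end{abstract}

\section{Introduction}

A subcube of the hypercube is a list of $d$ binary choices, some of which have been left open. Two subcubes meet exactly when they never make opposite choices, so the intersection graph of a family of subcubes records which of its members are compatible. Falgas-Ravry and Markstr\"om~\cite{FRM} introduced two random models of such graphs and analysed their cliques. They left the independence number as an open problem, and noted that no non-trivial upper bound on the chromatic number was known. In this paper we solve both problems.

Independence has a meaning in each of the two examples which motivated~\cite{FRM}. A Boolean clause excludes a subcube of assignments, and an independent set is a set of clauses no two of which exclude the same assignment. A voter with views on some of $d$ issues accepts a subcube of programmes, and an independent set is a group of voters who are pairwise irreconcilable. Geometrically, an independent set is a packing of subcubes.

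Cliques are governed by the Helly property, which reduces them to a question about single points. No such reduction is available for packings, and the answer is not the one suggested by the edge-density. The two models treat all coordinates alike, but one does exponentially better by breaking this symmetry. One fixes a set $R$ of coordinates and uses only those subcubes whose set of free coordinates is close to $R$. We show that no other construction does substantially better.

\subsection{The models}

Let $Q_d=\{0,1\}^d$ and $[d]=\{1,\dots,d\}$. We identify subcubes of $Q_d$ with words in $\{0,1,\star\}^d$. The \emph{star set} of a subcube is the set of coordinates at which it has a $\star$, and a \emph{$k$-subcube} is one whose star set has size $k$. The following models are those of~\cite{FRM}.

\begin{definition}[Uniform model]
Let $A_1,\dots,A_n$ be independent, uniformly random $k$-subcubes of $Q_d$. The graph $G_{n,d,k}$ has vertex set $[n]$, with distinct $u,v$ adjacent when $A_u\cap A_v\neq\emptyset$.
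\end{definition}

\begin{definition}[Binomial model]
The graph $G_{n,d,p}$ is defined in the same way, except that all the letters of $A_1,\dots,A_n$ are now independent. Each is $\star$ with probability $p$, and is $0$ or $1$ with probability $(1-p)/2$ each.
\end{definition}

We write $\ind(G)$, $\chi(G)$ and $\omega(G)$ for the independence, chromatic and clique numbers of $G$. The main parameters are $\alpha=k/d$ and $x=\frac1d\log n$.

\subsection{Edge-density and the function $g$}

Our answers are expressed through the entropy $h(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$ and one further function. For $\beta\in[0,1]$ set
\begin{equation}\label{eq:g}
g(\beta)=\inf_{y>0}\Bigl\{\log\bigl(1+2\sqrt2\,y+y^2\bigr)-2\beta\log y\Bigr\}-2h(\beta),
\end{equation}
and put
\[
\varphi(\beta)=g(\beta)+h(\beta),\qquad f(\beta)=(1-\beta)\log2-g(\beta).
\]
The following calculus facts are proved in Appendix A.

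\begin{lemma}\label{lem:tech}
For $\beta\in(0,1)$ the infimum in \eqref{eq:g} is attained at a unique point $y(\beta)$. The map $\beta\mapsto y(\beta)$ is an increasing bijection from $(0,1)$ to $(0,\infty)$, with $y(1/2)=1$. Moreover:
\begin{enumerate}[(i)]
\item The function $g$ is continuous on $[0,1]$ and differentiable on $(0,1)$, with $g(0)=0$ and $g(1-\beta)=g(\beta)$. On $(0,1/2)$ we have $0<g'(\beta)<\log2$ and $g'(\beta)=\log2-O(\beta)$.
\item The function $\theta(\beta)=g'(\beta)/h'(\beta)$ increases continuously and strictly from $0$ to $\sqrt2-1$ on $(0,1/2)$. Set $\theta(1/2)=\sqrt2-1$. For $\beta\in(0,1/2]$ and $b\in[0,1]$,
\[
g(b)-g(\beta)\geq\theta(\beta)\bigl(h(b)-h(\beta)\bigr),
\]
with equality only if $b\in\{\beta,1-\beta\}$.
\item For $\beta\in[0,1]$,
\[
\varphi(\beta)=\inf_{y>0}\Bigl\{(1-\beta)\log\bigl(1+\sqrt2\,y\bigr)+\beta\log\bigl(1+\sqrt2/y\bigr)\Bigr\}.
\]
If $0<\beta<1$, the infimum is attained at $y(\beta)$.
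\end{enumerate}
\end{lemma}

By (i), $f$ decreases strictly from $f(0)=\log2$ to $f(1)=0$. It is the exponent of the edge-density. Indeed, the number of $k$-subcubes meeting a given one is the coefficient of $y^k$ in $(1+\sqrt2\,y)^{d-k}(\sqrt2+y)^k$, which is $e^{\varphi(\alpha)d+o(d)}$ by (iii) and a standard saddle point estimate. Hence two vertices of $G_{n,d,k}$ are adjacent with probability $q=e^{-f(\alpha)d+o(d)}$. We use this only for comparison with the Erd\H{o}s--R\'enyi graph $G(n,q)$, whose independence number is $e^{\min\{x,f(\alpha)\}d+o(d)}$ with high probability (see~\cite{JLR}).

\subsection{Previous work}

Johnson and Markstr\"om~\cite{JM} studied Tur\'an and Ramsey problems for subcube intersection graphs. For the random models, it was shown in~\cite{FRM} that the subcubes cover $Q_d$ once $x$ passes $(1-\alpha)\log2$ in the uniform model, or $\log\frac2{1+p}$ in the binomial model. The clique number is bounded below this threshold, and is $e^{cd+o(d)}$ when $x$ exceeds it by $c>0$. For subcubes of bounded codimension, covering is the random satisfiability problem. There the existence of a limiting threshold was proved by Ding, Sly and Sun~\cite{DSS} for long clauses, and by Carenini~\cite{Car} in general.

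Independence and colouring have been studied for unstructured random intersection graphs~\cite{BTU,NRS}, and packings for random rectangles~\cite{CLSW}. Alon, Balogh and Potapov~\cite{ABP} estimated the number of partitions of $Q_d$ into subcubes. For parts of one fixed dimension, they used R\"odl's nibble~\cite{Rodl} to count partitions in which single points are also allowed as parts.

Three ingredients of our proofs come from elsewhere. Lemma~\ref{lem:product} is a reverse hypercontractive inequality, in the tradition of~\cite{Borell,MORSS}. That Hamming balls are asymptotically extremal in problems of this kind is the subject of~\cite{AA,OPS,YAC}, and we claim no novelty for this phenomenon. Lemma~\ref{lem:KW} is a generating function form of the Kleitman--Winston method~\cite{KW,Sam}. Lemma~\ref{lem:cover} is the type covering lemma of information theory~\cite{CK}. We prove all three in the forms we need.

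\subsection{Results of this paper}

Our main result, Theorem~\ref{thm:uniform}, determines the independence and chromatic numbers of $G_{n,d,k}$ up to factors $d^{O(1)}$. When $n$ is exponential in $d$, these factors are polylogarithmic in $n$. In the principal range of the parameters, the result says that
\[
\ind(G_{n,d,k})=2^{d-k}e^{-g(\beta)d+O(\log d)},\qquad
\chi(G_{n,d,k})=e^{(h(\alpha)-h(\beta))d+O(\log d)},
\]
where $e^{-\varphi(\beta)d}$ is, up to a polynomial factor, the ratio of $n$ to the total number of $k$-subcubes. Throughout this range, the independence number is exponentially larger than that of $G(n,q)$, and the chromatic number is exponentially larger than the clique number.

The proof rests on a deterministic result, Theorem~\ref{thm:pairs}, which determines how few intersecting pairs a family of $k$-subcubes of given size can have. This is precise enough to locate the threshold for almost perfect packings (Theorem~\ref{thm:packing}) and to count partitions of $Q_d$ (Theorem~\ref{thm:partitions}). All of these results are in Section~\ref{sec:uniform}.

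In Section~\ref{sec:binomial} we deduce the exponents for the binomial model and describe its phase diagram. Section~\ref{sec:remarks} lists some questions that remain.

\subsection{A note on approximations and notation}

Logarithms are natural unless a base is shown, and \emph{whp} means with probability tending to $1$ as $d\to\infty$. We use the standard bounds $e^{h(k/d)d}/(d+1)\leq\binom dk\leq e^{h(k/d)d}$. In the uniform model we write
\[
N=2^{d-k},\qquad \rho=\frac{n}{\binom dkN},\qquad \xmax(\alpha)=h(\alpha)+(1-\alpha)\log2 .
\]
Thus $\rho$ is the expected number of times that a given $k$-subcube is chosen, and
\begin{equation}\label{eq:rho}
\rho\leq(d+1)e^{(x-\xmax(\alpha))d}.
\end{equation}
By comparing volumes, no packing of $k$-subcubes has more than $N$ members.

\section{The uniform model}\label{sec:uniform}

\subsection{Summary}

For $\alpha\in[0,1]$ and $x\in\mathbb R$, define
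\begin{equation}\label{eq:iota}
\iota(\alpha,x)=\max_{0\leq\beta\leq\min\{\alpha,1-\alpha\}}\ \min\bigl\{x-h(\alpha)+h(\beta),\ (1-\alpha)\log2-g(\beta)\bigr\},
\end{equation}
and let $\kappa(\alpha,x)=x-\iota(\alpha,x)$. Both functions are continuous, and both are non-decreasing in $x$.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that the following holds for all $d\geq3$, $0\leq k\leq d$ and $n\geq1$. Let $\alpha=k/d$ and $x=\frac1d\log n$. With probability at least $1-e^{-d}$,
\begin{align*}
d^{-C}e^{\iota(\alpha,x)d}&\leq\ind(G_{n,d,k})\leq d^{C}e^{\iota(\alpha,x)d},\\
d^{-C}e^{\kappa(\alpha,x)d}&\leq\chi(G_{n,d,k})\leq d^{C}e^{\kappa(\alpha,x)d}.
\end{align*}
\end{theorem}

The first term of the minimum in \eqref{eq:iota} increases with $\beta$, and the second decreases. Comparing them at the two ends of the interval gives
\begin{equation}\label{eq:regimes}
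\iota(\alpha,x)=
\begin{cases}
x&\text{if }x\leq f(\alpha),\\
(1-\alpha)\log2-g(\beta)&\text{if }f(\alpha)<x<\xmax(\alpha),\\
(1-\alpha)\log2&\text{if }x\geq\xmax(\alpha).
\end{cases}
\end{equation}
In the middle case, $\beta$ is the unique solution of $\varphi(\beta)=\xmax(\alpha)-x$ with $0<\beta<\min\{\alpha,1-\alpha\}$, and $\kappa(\alpha,x)=h(\alpha)-h(\beta)$. In that case $0<g(\beta)<g(\alpha)$. With the clique estimates of~\cite{FRM}, this gives the following.

\begin{corollary}
Fix $\alpha\in(0,1)$ and $x$ with $f(\alpha)<x<\xmax(\alpha)$. Let $k=\lfloor\alpha d\rfloor$ and $n=\lceil e^{xd}\rceil$. There is $c>0$ such that whp
\[
\ind(G_{n,d,k})\geq e^{(f(\alpha)+c)d}\qquad\text{and}\qquad\chi(G_{n,d,k})\geq e^{cd}\,\omega(G_{n,d,k}).
\]
In particular, for $f(\alpha)<x<(1-\alpha)\log2$ the clique number is whp bounded, while the chromatic number is a positive power of $n$.
\end{corollary}

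\begin{remark}
Take $\alpha=1/2$ and $n=2^{d/2}$, which is the covering threshold. The independence number is then about $n^{0.61}$. An Erd\H{o}s--R\'enyi graph of the same density has independence number about $n^{0.46}$.
\end{remark}

For a set $\F$ of $k$-subcubes, let $e(\F)$ be the number of ordered pairs $(A,A')\in\F^2$ with $A\cap A'\neq\emptyset$. Pairs with $A=A'$ are included.

\begin{theorem}\label{thm:pairs}
For every non-empty set $\F$ of $k$-subcubes of $Q_d$ and every $\beta\in(0,1/2]$,
\[
\frac{e(\F)}{|\F|^2}\geq\frac{e^{g(\beta)d}}{N}\left(\frac{|\F|}{Ne^{h(\beta)d}}\right)^{\theta(\beta)}.
\]
\end{theorem}

Thus if $\F$ covers an average point at least $e^{h(\beta)d}$ times, its members meet at least $e^{g(\beta)d}$ times as often as those of a partition. This is sharp up to a factor $d^{O(1)}$ for every $\beta\leq\min\{\alpha,1-\alpha\}$; see Remark~\ref{rem:sharp}.

The ratio $\ind(G_{n,d,k})/N$ is the largest proportion of $Q_d$ that can be filled by pairwise disjoint subcubes from the sample. The next theorem describes how it approaches $1$.

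\begin{theorem}\label{thm:packing}
Fix $\alpha\in(0,1)$ and let $k=\lfloor\alpha d\rfloor$. Let $0\leq j=j(d)\leq\sqrt{\log d}$ and $n=\lceil d^{-j}\binom dkN\rceil$. There is an absolute constant $C$ such that whp
\[
1-\exp\left(-\frac{\log d}{100\cdot2^{j}}\right)\leq\frac{\ind(G_{n,d,k})}{N}\leq\frac{C\log d}{2^{j}}.
\]
In particular, the ratio tends to $1$ if $j-\log_2\log d\to-\infty$, and to $0$ if $j-\log_2\log d\to+\infty$.
\end{theorem}

Covering $Q_d$ takes only $\Theta(dN)$ random subcubes~\cite{FRM}. To fill most of it without overlaps, one needs a proportion of roughly $d^{-\log_2\log d}$ of all the $k$-subcubes there are.

Finally, let $P_k(d)$ be the number of partitions of $Q_d$ into $k$-subcubes.

\begin{theorem}\label{thm:partitions}
Fix $\alpha\in(0,1)$. Uniformly for $1\leq k\leq\alpha d$,
\[
\log P_k(d)=(1+o(1))\,2^{d-k}\,\min\{k,\log_2\log d\}\,\log d .
\]
\end{theorem}

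Theorem~\ref{thm:pairs} is proved in Section~\ref{sec:pairs}, and is used in Section~\ref{sec:count} to count independent sets. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:colour}. Theorems~\ref{thm:packing} and~\ref{thm:partitions} are proved in Section~\ref{sec:packing}.

\subsection{Counting intersecting pairs}\label{sec:pairs}

We shall spread each intersecting pair evenly over the points of its intersection. At a single point, the problem becomes one about star sets, and is settled by the next lemma. For non-negative functions $u,v$ on the subsets of $[d]$, write
\[
\B_d(u,v)=\sum_{S,S'\subseteq[d]}2^{|S\triangle S'|/2}\,u(S)v(S'),\qquad
\|u\|_r=\Bigl(\sum_Su(S)^r\Bigr)^{1/r}.
\]

\begin{lemma}\label{lem:product}
Let $\beta\in(0,1/2]$, $\theta=\theta(\beta)$, $r=2/(2+\theta)$ and $c=e^{g(\beta)-\theta h(\beta)}$. Then $\B_d(u,v)\geq c^d\|u\|_r\|v\|_r$ for all non-negative $u,v$.
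\end{lemma}

\begin{proof}
First let $d=1$, so that $\B_1(u,v)=u_0v_0+\sqrt2(u_0v_1+u_1v_0)+u_1v_1$. We have
\[
\B_1(u,v)^2-\B_1(u,u)\B_1(v,v)=(u_0v_1-u_1v_0)^2\geq0 .
\]
It therefore suffices to treat $v=u$. By homogeneity and continuity we may assume that $u=(1,y)$ with $y>0$. Put $b=y^r/(1+y^r)$. Then $h(b)=\log(1+y^r)-br\log y$, so
\[
\log\|u\|_r^2=(2+\theta)h(b)+2b\log y .
\]
On the other hand, \eqref{eq:g} gives
\[
\log\B_1(u,u)\geq g(b)+2h(b)+2b\log y .
\]
The difference is at least $g(b)-\theta h(b)$, which is at least $\log c$ by Lemma~\ref{lem:tech}(ii).

For $d>1$, let $u_0,u_1$ be the restrictions of $u$ to the sets which omit and contain $d$, and define $v_0,v_1$ likewise. By induction, and then by the case $d=1$,
\begin{align*}
\B_d(u,v)&=\sum_{a,b\in\{0,1\}}2^{|a-b|/2}\B_{d-1}(u_a,v_b)\\
&\geq c^{d-1}\sum_{a,b\in\{0,1\}}2^{|a-b|/2}\|u_a\|_r\|v_b\|_r\geq c^d\|u\|_r\|v\|_r.\qedhere
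\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
For $z\in Q_d$, let $\mathcal S_z$ be the family of star sets of those members of $\F$ which contain $z$. A subcube through $z$ is determined by its star set, so $\sum_z|\mathcal S_z|=2^k|\F|$.

If two $k$-subcubes with star sets $S,S'$ meet, their intersection has $2^{|S\cap S'|}=2^{k-|S\triangle S'|/2}$ points. Hence
\[
e(\F)=\sum_{z\in Q_d}\ \sum_{\substack{A,A'\in\F\\ z\in A\cap A'}}\frac1{|A\cap A'|}
=2^{-k}\sum_{z\in Q_d}\B_d(\mathbf 1_{\mathcal S_z},\mathbf 1_{\mathcal S_z}).
\]
Lemma~\ref{lem:product} and Jensen's inequality now give
\[
e(\F)\geq2^{-k}c^d\sum_{z\in Q_d}|\mathcal S_z|^{2+\theta}\geq Nc^d\left(\frac{|\F|}{N}\right)^{2+\theta}.
\]
Dividing by $|\F|^2$ completes the proof.
\end{proof}

\subsection{Counting independent sets}\label{sec:count}

For a graph $H$ and $\lambda>0$, let $Z_H(\lambda)=\sum_I\lambda^{|I|}$, where $I$ runs over the independent sets of $H$. The \emph{closed neighbourhood} of a vertex consists of the vertex and its neighbours.

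\begin{lemma}\label{lem:KW}
Let $0<\Delta_1\leq\Delta_2\leq\cdots$. Suppose that, for each $m\geq1$, every $m$-vertex induced subgraph of $H$ has a vertex whose closed neighbourhood in that subgraph has size at least $\Delta_m$. Then
\[
\log Z_H(\lambda)\leq\sum_{m=1}^{|V(H)|}\frac{\log(1+\lambda\Delta_m)}{\Delta_m}.
\]
\end{lemma}

\begin{proof}
The function $\Delta\mapsto\log(1+\lambda\Delta)/\Delta$ is decreasing. We may therefore replace $\Delta_m$ by $\max\{1,\Delta_m\}$, which preserves the hypothesis. Let $a_m$ be the $m$th summand and let $\Phi_m=a_1+\dots+a_m$. The sequence $(a_m)$ is non-increasing.

We show by induction on $m$ that $Z_{H[U]}(\lambda)\leq e^{\Phi_m}$ whenever $|U|=m$. This is clear for $m=0$. For $m\geq1$, choose $v\in U$ whose closed neighbourhood in $H[U]$ has size $s\geq\Delta_m$. Splitting the independent sets according to whether they contain $v$ gives
\[
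Z_{H[U]}(\lambda)\leq e^{\Phi_{m-1}}+\lambda e^{\Phi_{m-s}}\leq e^{\Phi_m}\bigl(e^{-a_m}+\lambda e^{-\Delta_ma_m}\bigr).
\]
With $w=1/(1+\lambda\Delta_m)$, the last bracket equals $w^{1/\Delta_m}+\lambda w$. This is at most $1$, since concavity gives $w^{1/\Delta_m}\leq1-(1-w)/\Delta_m=1-\lambda w$.
\end{proof}

Let $Z(\lambda)$ denote $Z_H(\lambda)$ for the intersection graph $H$ of all the $k$-subcubes of $Q_d$.

\begin{proposition}\label{prop:count}
Let $\beta\in(0,1/2]$ and $\theta=\theta(\beta)$, and set
\[
M_\beta(\lambda)=Ne^{-g(\beta)d}\bigl(\lambda e^{\varphi(\beta)d}\bigr)^{\theta/(1+\theta)}.
\]
Then:
\begin{enumerate}[(a)]
\item $\log Z(\lambda)\leq2\theta^{-2}M_\beta(\lambda)$ for all $\lambda>0$;
\item $\Prob\bigl(\ind(G_{n,d,k})\geq6\theta^{-1}M_\beta(\rho)+d\bigr)\leq e^{-2d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $m_0=Ne^{h(\beta)d}$. In the subgraph induced by a set $\F$ of $m$ subcubes, the average size of a closed neighbourhood is $e(\F)/m$. By Theorem~\ref{thm:pairs}, we may apply Lemma~\ref{lem:KW} with
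\[
\Delta_m=e^{\varphi(\beta)d}(m/m_0)^{1+\theta}.
\]
The summand decreases with $m$, so the sum is at most the corresponding integral over $(0,\infty)$. Substituting $v=(\lambda e^{\varphi(\beta)d})^{1/(1+\theta)}m/m_0$, we obtain
\[
\log Z(\lambda)\leq M_\beta(\lambda)\int_0^\infty\frac{\log(1+v^{1+\theta})}{v^{1+\theta}}\,dv .
\]
The integrand is at most $1$ for $v\leq1$, and at most $(\log2+(1+\theta)\log v)v^{-1-\theta}$ for $v\geq1$. So the integral is at most $1+\theta^{-1}\log2+(1+\theta)\theta^{-2}$. As $\theta\leq\sqrt2-1$, this is less than $2\theta^{-2}$.

(b) An independent set of size $t$ in $G_{n,d,k}$ yields $t$ pairwise disjoint subcubes. Any $t$ given distinct subcubes all occur in the sample with probability at most $\rho^t$. There are at most $Z(\lambda)\lambda^{-t}$ packings of size $t$. Take $\lambda=\rho e^{1/\theta}$, so that $M_\beta(\lambda)\leq eM_\beta(\rho)$. By (a),
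\[
\Prob\bigl(\ind(G_{n,d,k})\geq t\bigr)\leq Z(\lambda)e^{-t/\theta}\leq\exp\bigl(2e\theta^{-2}M_\beta(\rho)-t/\theta\bigr).
\]
Since $2e<6$ and $1/\theta>2$, the result follows.
\end{proof}

\subsection{Colouring}\label{sec:colour}

We colour by sorting the subcubes into classes according to their star sets. For $R\subseteq[d]$, let $\F(R,\beta)$ be the set of $k$-subcubes whose star set $S$ satisfies $|S\triangle R|\leq\beta d$.

\begin{lemma}\label{lem:degree}
If $0\leq\beta\leq1/2$, each member of $\F(R,\beta)$ meets at most $e^{\varphi(\beta)d}$ members of $\F(R,\beta)$, itself included.
\end{lemma}

\begin{proof}
For $\beta=0$ the members are pairwise disjoint. Suppose that $\beta>0$, and let $y=y(\beta)\leq1$. A $k$-subcube with star set $S$ meets exactly $2^{|S\setminus S'|}=2^{|S\triangle S'|/2}$ of the $k$-subcubes with star set $S'$. The number to be bounded is therefore at most
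\[
\sum_{S'\subseteq[d]}y^{|S'\triangle R|-\beta d}\,2^{|S\triangle S'|/2}
=y^{-\beta d}\bigl(1+\sqrt2\,y\bigr)^{d-|S\triangle R|}\bigl(\sqrt2+y\bigr)^{|S\triangle R|}.
\]
Since $\sqrt2+y\geq1+\sqrt2\,y$, we may replace $|S\triangle R|$ by its upper bound $\beta d$. The result is $e^{\varphi(\beta)d}$, by Lemma~\ref{lem:tech}(iii).
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\alpha=k/d$ and $0\leq\beta\leq\min\{\alpha,1-\alpha\}$. The set of all $k$-subcubes is the union of $L\leq d^{O(1)}e^{(h(\alpha)-h(\beta))d}$ families of the form $\F(R,\beta)$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Choose $s\in[0,1]$ with $\alpha=s(1-\beta)+(1-s)\beta$. Let $b_1=\lfloor s\beta d\rfloor$ and $b_2=\lfloor(1-s)\beta d\rfloor$. The non-negative integers
\[
k-b_2,\qquad b_1,\qquad b_2,\qquad d-k-b_1
\]
are within $1$ of $s(1-\beta)d$, $s\beta d$, $(1-s)\beta d$ and $(1-s)(1-\beta)d$ respectively.

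Let $R$ have size $k-b_2+b_1$. The number of $k$-sets $S$ with $|R\setminus S|=b_1$ and $|S\setminus R|=b_2$ is
\begin{equation}\label{eq:sphere}
\binom{k-b_2+b_1}{b_1}\binom{d-k-b_1+b_2}{b_2}=e^{h(\beta)d+O(\log d)}.
\end{equation}
Here we used Stirling's formula, and the fact that $t\log t$ changes by $O(\log d)$ when $t\in[0,d]$ changes by $O(1)$. Each such $S$ satisfies $|S\triangle R|\leq\beta d$.

Now choose $R$ uniformly among sets of this size. By symmetry, a fixed $k$-set lies within distance $\beta d$ of $R$ with probability $\pi\geq d^{-O(1)}e^{(h(\beta)-h(\alpha))d}$. After $L=\lceil d/\pi\rceil$ independent choices, the expected number of $k$-sets which are missed every time is at most $2^de^{-d}<1$.
\end{proof}

\begin{remark}\label{rem:sharp}
For $R$ as in this proof, the family $\F=\F(R,\beta)$ has at least $d^{-O(1)}Ne^{h(\beta)d}$ members by \eqref{eq:sphere}. By Lemma~\ref{lem:degree}, it satisfies $e(\F)/|\F|^2\leq d^{O(1)}e^{g(\beta)d}/N$. This shows that Theorem~\ref{thm:pairs} is sharp.
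\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Write $G=G_{n,d,k}$, $\iota=\iota(\alpha,x)$ and $\kappa=\kappa(\alpha,x)$. Since $\ind(G)\chi(G)\geq n=e^{(\iota+\kappa)d}$, it suffices to prove the two upper bounds. Note that $\iota\geq\min\{x,f(\alpha)\}\geq0$.

\medskip
\noindent\textbf{Upper bound on the independence number:} in the first and third cases of \eqref{eq:regimes} we use $\ind(G)\leq n$ and $\ind(G)\leq N$ respectively. In the middle case, $e^{\iota d}=Ne^{-g(\beta)d}$ with $\varphi(\beta)=\xmax(\alpha)-x$.

If $\beta<1/d$, then $g(\beta)d\leq\log2$, so $\ind(G)\leq N\leq2e^{\iota d}$. If $\beta\geq1/d$, then $1/\theta(\beta)\leq1/\theta(1/d)=O(\log d)$ by Lemma~\ref{lem:tech}. Also $M_\beta(\rho)\leq(d+1)e^{\iota d}$ by \eqref{eq:rho}. Proposition~\ref{prop:count}(b) gives $\ind(G)\leq d^{O(1)}e^{\iota d}$, except with probability at most $e^{-2d}$.

\medskip
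\noindent\textbf{Upper bound on the chromatic number:} let $\beta$ attain the maximum in \eqref{eq:iota}. By Lemma~\ref{lem:cover}, we can partition the $k$-subcubes into $L$ classes, each contained in some $\F(R,\beta)$.

For a $k$-subcube $A$, let $X_A$ count the vertices $v$ such that $A_v$ meets $A$ and lies in the same class as $A$. By Lemma~\ref{lem:degree}, $X_A$ is binomial with mean at most $\mu=\rho e^{\varphi(\beta)d}$. For $t=6\mu+4d$, the Chernoff bound gives $\Prob(X_A\geq t)\leq(e\mu/t)^t\leq2^{-4d}$. There are at most $3^d$ subcubes, so $X_A<t$ for all $A$, except with probability at most $(3/16)^d$.

On this event each class can be coloured greedily with at most $t$ colours. Using \eqref{eq:rho},
\[
\chi(G)\leq L(6\mu+4d)\leq d^{O(1)}\max\bigl\{e^{(x-(1-\alpha)\log2+g(\beta))d},\ e^{(h(\alpha)-h(\beta))d}\bigr\}=d^{O(1)}e^{\kappa d}.
\]
The total failure probability is at most $e^{-2d}+(3/16)^d\leq e^{-d}$.
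\end{proof}

\subsection{Almost perfect packings and partitions}\label{sec:packing}

The upper bounds in this section come from Proposition~\ref{prop:count} with $\beta=1/d$. By Lemma~\ref{lem:tech}(i), both $\theta=\theta(1/d)$ and $\theta/(1+\theta)$ are equal to $\frac{\log2}{\log d}+O(\log^{-2}d)$, while $\varphi(1/d)d=\log d+O(1)$. Consequently
\begin{equation}\label{eq:Msmall}
M_{1/d}(\lambda)=O(2^{-j}N)\qquad\text{whenever }0\leq j\leq\log d\text{ and }\lambda\leq2d^{-j}.
\end{equation}

For the lower bounds we use a nibble. Each round works in a fresh block of coordinates. This makes the relevant points exactly independent, so no errors accumulate from round to round.

\begin{lemma}\label{lem:nibble}
Fix $\varepsilon\in(0,1/2]$. Let $m$ be sufficiently large, and let $1\leq\ell\leq2\sqrt{\log m}$. Suppose that each $\ell$-subcube of $Q_m$ is available independently with probability $\sigma\geq m^{-\ell+\varepsilon}$. Then the expected proportion of $Q_m$ missed by a largest packing of available subcubes is at most
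\[
\exp\left(-\frac{\varepsilon\log m}{9\cdot2^\ell}\right).
\]
\end{lemma}

\begin{proof}
Put $K=2^\ell$, $\tau=\lfloor\varepsilon\log m\rfloor$ and $b=\lfloor m/\tau\rfloor$. Choose disjoint blocks $B_1,\dots,B_\tau\subseteq[m]$ of size $b$. We build a packing in $\tau$ rounds. The \emph{candidates} in round $t$ are the $\ell$-subcubes whose star set lies in $B_t$.

The procedure is invariant in distribution under translations of $Q_m$. So every point has the same probability $u_t$ of being uncovered after round $t$, where $u_0=1$. We shall show by induction that
\begin{equation}\label{eq:round}
\left(1-\frac1{4K}\right)u_{t-1}\leq u_t\leq\left(1-\frac1{8K}\right)u_{t-1}.
\end{equation}
The lemma follows, since then $u_\tau\leq e^{-\tau/(8K)}$.

Consider round $t$, and write $u=u_{t-1}$. By induction, $u^K\geq(3/4)^\tau\geq m^{-\varepsilon/2}$. Set
\[
\sigma_t=\frac1{4K\binom b\ell u^{K-1}}.
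\]
Since $\binom b\ell\geq(b/\ell)^\ell=m^{\ell-o(1)}$, we have $\sigma_t\leq\sigma$. Mark each available candidate independently with probability $\sigma_t/\sigma$, so that each candidate is marked with probability $\sigma_t$. Call a candidate \emph{live} if it is marked and all its points are still uncovered. Add to the packing every live candidate which meets no other live candidate.

The earlier rounds take place independently in the different subcubes with star set $B_1\cup\dots\cup B_{t-1}$. Distinct points which agree outside $B_t$ lie in different such subcubes. Hence, before round $t$, any set of such points is uncovered independently with probability $u$ each, and independently of the new marks.

It follows that a candidate $A$ is live with probability $\sigma_tu^K$. Conditional on this, the expected number of other live candidates meeting $A$ is
\[
\sum_{i=0}^{\ell-1}\binom\ell i\binom{b-\ell}{\ell-i}2^{\ell-i}\,\sigma_tu^{K-2^i},
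\]
where $i$ is the dimension of the intersection. We have $\binom\ell i\leq\ell^i$ and $\binom{b-\ell}{\ell-i}\leq\binom b\ell(\ell/b)^i$. The sum is therefore at most
\[
\frac14\sum_{i=0}^{\ell-1}\left(\frac{\ell^2}b\right)^iu^{1-2^i}
\leq\frac14\Biggl(1+m^{\varepsilon/2}\sum_{i\geq1}\left(\frac{\ell^2}b\right)^i\Biggr)\leq\frac12 .
\]
Thus $A$ is added with probability between $\sigma_tu^K/2$ and $\sigma_tu^K$. Each point lies in $\binom b\ell$ candidates, of which at most one is added. Hence $u/(8K)\leq u-u_t\leq u/(4K)$, which is \eqref{eq:round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
\textbf{Upper bound:} we have $\rho\leq2d^{-j}$ for large $d$. The bound follows from Proposition~\ref{prop:count}(b) and \eqref{eq:Msmall}.

\medskip
\noindent\textbf{Lower bound:} a Poisson variable with mean $n/2$ is whp at most $n$, so we may use this random number of subcubes instead. Each $k$-subcube is then present independently with probability $1-e^{-\rho/2}\geq d^{-j}/4$.

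Let $\ell=\lceil j\rceil+1$ and $m=\lfloor(d-k)/2\rfloor$. By fixing all but $m+k-\ell$ of the coordinates, partition $Q_d$ into at least $2^m$ copies of $Q_m\times Q_{k-\ell}$. In each copy, use only the subcubes $A\times Q_{k-\ell}$ with $A$ an $\ell$-subcube of $Q_m$. For large $d$ we have $d^{-j}/4\geq m^{-\ell+1/2}$, because $(d/m)^j=d^{o(1)}$. So Lemma~\ref{lem:nibble} applies with $\varepsilon=1/2$.

Write $\xi=2^{-j}\log d$. As $2^\ell\leq4\cdot2^j$, the expected proportion of each copy left uncovered is at most $e^{-\xi/73}$. The copies are independent. By Chebyshev's inequality, whp the proportion of $Q_d$ left uncovered is at most $e^{-\xi/73}+1/d$. Since $d^{-o(1)}\leq\xi\leq\log d$, this is at most $e^{-\xi/100}$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partitions}]
\textbf{Upper bound:} order the points of $Q_d$. A partition is determined by listing, $N$ times in succession, the star set of the part containing the first point not yet covered. Hence $\log P_k(d)\leq N\log\binom dk\leq Nk\log d$.

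We also have $P_k(d)\lambda^N\leq Z(\lambda)$. Take $\lambda=d^{-j}$ with $j=\log_2\log d$. By Proposition~\ref{prop:count}(a) and \eqref{eq:Msmall},
\[
\log P_k(d)\leq Nj\log d+O(2^{-j}N\log^2d)=N\bigl(\log_2\log d+O(1)\bigr)\log d .
\]

\medskip
\noindent\textbf{Lower bound:} fix $\varepsilon\in(0,1/2]$, and put
\[
m=d-k,\qquad\ell=\min\left\{k,\left\lfloor\log_2\frac{\log d}{\log\log d}\right\rfloor\right\},\qquad\sigma=m^{-\ell+\varepsilon}.
\]
Then $\log m\sim\log d$ and $2^\ell=o(\log m)$. By Lemma~\ref{lem:nibble} and Markov's inequality, there is an integer $t=(1-o(1))2^{m-\ell}$ such that some packing of $t$ subcubes is available with probability at least $1/2$. A given packing of size $t$ is available with probability $\sigma^t$. So $Q_m$ has at least $\sigma^{-t}/2$ packings by $t$ subcubes of dimension $\ell$.

There are only $2^{2^m}$ subsets of $Q_m$. Hence there is a set $W\subseteq Q_m$ whose complement has at least $J=2^{-2^m-1}\sigma^{-t}$ partitions into $\ell$-subcubes.

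We now partition $Q_m\times Q_\ell$. Use the subcubes $\{w\}\times Q_\ell$ for $w\in W$, and in each of the $2^\ell$ layers $Q_m\times\{z\}$ choose any partition of the complement of $W$. Multiplying all the parts by $Q_{k-\ell}$ gives at least $J^{2^\ell}$ partitions of $Q_d$ into $k$-subcubes. As $2^m=N$,
\[
\log P_k(d)\geq2^\ell\log J=(1-o(1))N(\ell-\varepsilon)\log m-O(2^\ell N).
\]
Finally, $\ell\sim\min\{k,\log_2\log d\}$, $\ell\geq1$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{The binomial model}\label{sec:binomial}

\subsection{Summary}

Fix $p\in(0,1)$ and let
\[
D(\alpha)=\alpha\log\frac\alpha p+(1-\alpha)\log\frac{1-\alpha}{1-p}.
\]

\begin{theorem}\label{thm:binomial}
Suppose that $\frac1d\log n\to x>0$. Then, in probability,
\begin{align*}
\frac1d\log\ind(G_{n,d,p})&\to I_p(x):=\max_{0\leq\alpha\leq1}\iota\bigl(\alpha,x-D(\alpha)\bigr),\\
\frac1d\log\chi(G_{n,d,p})&\to K_p(x):=\max_{0\leq\alpha\leq1}\kappa\bigl(\alpha,x-D(\alpha)\bigr).
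\end{align*}
\end{theorem}

The first maximum can be found explicitly. The function $X(a)=D(a)+f(a)$ decreases strictly on $[0,p]$, from $\log\frac2{1-p}$ to $f(p)$. Let
\[
p_c=\frac1{1+2^{-1-\sqrt2}}\approx0.842 .
\]
Equivalently, $(\sqrt2-1)\log\frac{p_c}{1-p_c}=\log2$. For $p>p_c$, Lemma~\ref{lem:tech}(ii) gives a unique $\beta_p\in(0,1/2)$ with
\[
\theta(\beta_p)\log\frac p{1-p}=\log2 .
\]
Since $g'<\log2$, we have $h'(\beta_p)<\log\frac p{1-p}$, that is, $1-\beta_p<p$.

\begin{theorem}\label{thm:phases}
We have $I_p(x)=x$ for $0<x\leq f(p)$, and $I_p(x)=\log2$ for $x\geq\log\frac2{1-p}$. Between these values:
\begin{enumerate}[(i)]
\item if $p\leq p_c$, then $I_p(X(a))=f(a)$ for all $a\in(0,p)$;
\item if $p>p_c$, then $I_p(X(a))=f(a)$ for $a\in(0,p)\setminus(\beta_p,1-\beta_p)$. On the interval $[X(1-\beta_p),X(\beta_p)]$ the function $I_p$ is affine, and $I_p(X(a))>f(a)$ for $a\in(\beta_p,1-\beta_p)$.
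\end{enumerate}
\end{theorem}

\begin{remark}
At $x=X(a)$ there are $e^{f(a)d+o(d)}$ subcubes of dimension $\lfloor ad\rfloor$, and they have $e^{o(d)}$ neighbours among themselves on average. So for $p\leq p_c$ it is optimal, to exponential accuracy, to choose the right dimension and proceed greedily. For $p>p_c$ there is an interval of values of $x$ in which favouring certain coordinates does exponentially better.
\end{remark}

\begin{theorem}\label{thm:tchi}
We have $K_p(x)>0$ if and only if
\[
x>t_\chi(p):=\log\frac4{1+p+\sqrt{1+10p-7p^2}}.
\]
\end{theorem}

The value $t_\chi(p)$ is strictly smaller than the covering threshold $\log\frac2{1+p}$. Between the two, whp the clique number is bounded and the chromatic number is a positive power of $n$.

\subsection{Reduction to the uniform model}

As in~\cite{FRM}, we separate the subcubes by dimension.

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
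Let $G_k$ be the subgraph induced by the vertices whose subcubes have dimension $k$, and let $n_k$ be its order. Given all the dimensions, $G_k$ is distributed as $G_{n_k,d,k}$. So whp Theorem~\ref{thm:uniform} applies to all the non-empty $G_k$ at once. The variable $n_k$ is binomial with mean $e^{(x-D(k/d)+o(1))d}$, uniformly in $k$.

\medskip
\noindent\textbf{Upper bound:} by Markov's inequality, whp $n_k\leq d^2\,\mathbb En_k$ for all $k$. The independence and chromatic numbers of $G_{n,d,p}$ are at most the sums of those of the $d+1$ graphs $G_k$. The upper bounds follow, because $\iota$ and $\kappa$ are non-decreasing in their second argument and uniformly continuous on compact sets.

\medskip
\noindent\textbf{Lower bound:} both maxima are non-negative, as is seen by taking $\alpha=p$. If a maximum is $0$, there is nothing to prove. Otherwise let $\alpha$ attain it. By \eqref{eq:regimes}, $x-D(\alpha)>0$. For $k=\lfloor\alpha d\rfloor$ we then have $n_k=e^{(x-D(\alpha)+o(1))d}$ whp, and the lower bound follows from Theorem~\ref{thm:uniform} applied to $G_k$.
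\end{proof}

\subsection{The phase diagram}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Call $(\alpha,\beta)$ \emph{feasible} if $0\leq\beta\leq\min\{\alpha,1-\alpha\}$. By \eqref{eq:iota}, $I_p(x)$ is the maximum of $\min\{U,V\}$ over feasible pairs, where
\[
U=x+\alpha\log p+(1-\alpha)\log(1-p)+h(\beta),\qquad V=(1-\alpha)\log2-g(\beta).
\]
We always have $U\leq x$ and $V\leq\log2$. The pairs $(p,\min\{p,1-p\})$ and $(0,0)$ therefore prove the first sentence of the theorem.

Put $\gamma=\log\frac p{1-p}$. Suppose that $U=V=v$ at a feasible pair $(\alpha^*,\beta^*)$ with $\beta^*>0$, and let $\theta=\theta(\beta^*)$. For any feasible $(\alpha,\beta)$, write $\delta=\alpha-\alpha^*$ and $\eta=h(\beta)-h(\beta^*)$. By Lemma~\ref{lem:tech}(ii),
\[
U=v+\gamma\delta+\eta,\qquad V\leq v-\delta\log2-\theta\eta,
\]
and the inequality is strict unless $\beta=\beta^*$. Hence
\begin{equation}\label{eq:dual}
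\theta(U-v)+(V-v)\leq(\theta\gamma-\log2)\delta .
\end{equation}

First let $x=X(a)$ with $a\in(0,p)$, and suppose that $p\leq p_c$ or $a\notin(\beta_p,1-\beta_p)$. Take $(\alpha^*,\beta^*)=(a,\min\{a,1-a\})$. Then $v=f(a)$ and $\theta\gamma\leq\log2$. By concavity of $h$, we have $\eta\leq h(\alpha)-h(a)\leq h'(a)\delta$. If $U>v$, then $(\gamma+h'(a))\delta>0$. As $a<p$ we have $\gamma+h'(a)>0$, so $\delta>0$. Now \eqref{eq:dual} gives $V<v$. Thus $I_p(x)=f(a)$.

Next let $p>p_c$, and take $\beta^*=\beta_p$. The equation $U=V$ defines $x$ as an affine function of $\alpha^*$. As $\alpha^*$ runs over $[\beta_p,1-\beta_p]$, this function runs from $X(\beta_p)$ to $X(1-\beta_p)$. The right-hand side of \eqref{eq:dual} is now zero. Hence $I_p(x)=(1-\alpha^*)\log2-g(\beta_p)$, which is affine in $x$.

In this last case, \eqref{eq:dual} is strict unless $\beta=\beta_p$, so every maximising pair has $\beta=\beta_p$. For $x=X(a)$ with $a\in(\beta_p,1-\beta_p)$, the pair $(a,\min\{a,1-a\})$ has value $f(a)$ and is therefore not a maximiser.
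\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tchi}]
By \eqref{eq:regimes}, $\kappa(\alpha,x')>0$ if and only if $x'>f(\alpha)$. So $K_p(x)>0$ if and only if $x>\min_{0\leq\alpha\leq1}(D(\alpha)+f(\alpha))$. We have
\begin{equation}\label{eq:Df}
-D(\alpha)-f(\alpha)=\varphi(\alpha)+\alpha\log p+(1-\alpha)\log\frac{1-p}2 .
\end{equation}
Choose $y>0$ such that $\frac{1-p}2(1+\sqrt2\,y)=p(1+\sqrt2/y)$, and call the common value $\Lambda$. By Lemma~\ref{lem:tech}(iii), the right-hand side of \eqref{eq:Df} is at most $\log\Lambda$, with equality when $y(\alpha)=y$. The required minimum is therefore $-\log\Lambda$.

Eliminating $y$ gives $(\Lambda-\frac{1-p}2)(\Lambda-p)=p(1-p)$, with both factors positive. Hence $\Lambda=\frac14\bigl(1+p+\sqrt{1+10p-7p^2}\bigr)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Several questions remain open. The first is the exact power of $d$ in Theorem~\ref{thm:uniform}. For fixed $\alpha$ and $x$ in the middle range, a natural step would be a version of Theorem~\ref{thm:pairs} that is sharp up to a constant factor. Lemma~\ref{lem:product} makes no use of the fact that all the star sets have the same size, so there may be room for improvement there.

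The second concerns exact partitions. Theorem~\ref{thm:packing} shows that the sample is unlikely to contain a partition of $Q_d$ when $\rho$ is well below $d^{-\log_2\log d}$. We do not know whether this is the true threshold. The partitions built for Theorem~\ref{thm:partitions} contain many parallel parts, which a sparse sample will not supply.

Finally, Falgas-Ravry and Markstr\"om also proposed biased models, in which $0$ and $1$ are not equally likely. We have not settled these. The proof of Theorem~\ref{thm:pairs} weights all the points of an intersection equally, and in a biased model the best weighting appears to depend on the family.

\section*{Appendix A: proof of Lemma~\ref{lem:tech}}

Let $Y(y)=1+2\sqrt2\,y+y^2$, and let $E(\beta)$ be the infimum in \eqref{eq:g}, so that $g=E-2h$. Write $y=e^{-t}$. The function $\log Y$ has positive second derivative in $t$. For $0<\beta<1$, the infimum is therefore attained at the unique solution of
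\begin{equation}\label{eq:beta}
\beta=\frac{y(\sqrt2+y)}{Y(y)},\qquad\text{equivalently}\qquad1-\beta=\frac{1+\sqrt2\,y}{Y(y)}.
\end{equation}
This defines a smooth increasing bijection $y(\beta)$ from $(0,1)$ to $(0,\infty)$, with $y(1/2)=1$.

\medskip
\noindent\textbf{Proof of (i).} Replacing $y$ by $1/y$ shows that $E(1-\beta)=E(\beta)$. Clearly $E(0)=0$, and $E\geq0$ because $Y(y)\geq\max\{1,y^2\}$. As an infimum of affine functions, $E$ is upper semicontinuous. It is therefore continuous at $0$ and $1$.

On $(0,1)$ we have $E'(\beta)=-2\log y=2t$. By \eqref{eq:beta},
\[
h'(\beta)=\log\frac{1-\beta}\beta=t-w(t),\qquad\text{where }w(t)=\log\frac{\sqrt2+e^{-t}}{1+\sqrt2\,e^{-t}}.
\]
Hence $g'(\beta)=2w(t)$. We have $w(0)=0$, $w(t)\to\frac12\log2$ as $t\to\infty$, and
\[
w'(t)=\frac1{3+2\sqrt2\cosh t}.
\]
The range $0<\beta<1/2$ corresponds to $t>0$, so $0<g'<\log2$ there. In this range \eqref{eq:beta} gives $y=O(\beta)$, whence $g'(\beta)=\log2-O(\beta)$.

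\medskip
\noindent\textbf{Proof of (ii).} The formula for $w'$ shows that $w$ is strictly concave on $[0,\infty)$. So $t/w(t)$ increases strictly from $3+2\sqrt2$ to $\infty$ on $(0,\infty)$. Since $t$ decreases as $\beta$ increases,
\[
\theta(\beta)=\frac2{t/w(t)-1}
\]
increases strictly from $0$ to $2/(2+2\sqrt2)=\sqrt2-1$ on $(0,1/2)$.

On $(0,1/2)$, the derivative of $b\mapsto g(b)-\theta(\beta)h(b)$ is $(\theta(b)-\theta(\beta))h'(b)$. The unique minimum of this function on $[0,1/2]$ is thus at $b=\beta$. Symmetry about $1/2$ completes the proof.

\medskip
\noindent\textbf{Proof of (iii).} For $\beta\in\{0,1\}$ both sides vanish. Otherwise, the expression being minimised is convex in $t$. Its derivative vanishes when $\beta/(1-\beta)=y(\sqrt2+y)/(1+\sqrt2\,y)$, that is, at $y=y(\beta)$. For this $y$, \eqref{eq:beta} gives
\[
h(\beta)=\log Y(y)-\beta\log y-\beta\log(\sqrt2+y)-(1-\beta)\log(1+\sqrt2\,y).
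\]
Subtracting this from $E(\beta)=\log Y(y)-2\beta\log y$ gives the stated value of $\varphi=E-h$.\qed

\end{document}
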